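\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cQ{\mathcal{Q}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\fe{\mathfrak{e}}
\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}
\def\bp{\bar\partial}
\def\n{\nabla}
\def\bn{\bar\nabla}
\def\ii{\sqrt{-1}}
\def\ve{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Equality in Hessian and diameter comparisons]{Equality in the Hessian and diameter comparisons for K\"ahler manifolds}
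\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study K\"ahler manifolds $M^n$ with holomorphic sectional curvature at least $2$ and maximal diameter $\pi/\sqrt2$. If the complex Hessian comparison of Tam and Yu is an equality at one interior point of a diameter, then $M$ is $\CP^n$ with the Fubini--Study metric. If its defect there has rank one, then $M$ is a product of two projective spaces. These are the only possibilities when the diameter is the distance between complex submanifolds whose dimensions add up to at least $n-2$, and in particular when $n=2$. Nonhomogeneous examples show that $n-2$ is optimal. We also prove diameter rigidity on $\CP^n$ with no assumption on the volume.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equality cases of two comparison theorems in K\"ahler geometry. We normalize the Fubini--Study metric $g_{FS}$ to have holomorphic sectional curvature $2$, so that its diameter is $d_0=\pi/\sqrt2$. Let $M^n$ be a complete K\"ahler manifold whose bisectional curvature is at least that of $g_{FS}$, written $BK\ge1$. Extending work of Li and Wang \cite{LW}, Tam and Yu \cite[Theorem 2.1]{TY} showed that the distance $r$ from a point satisfies
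\begin{equation}\label{TY}
r_{\alpha\bar\beta}\le \frac1{\sqrt2}\cot\frac r{\sqrt2}\;g_{\alpha\bar\beta}
+\sqrt2\Big(\cot(\sqrt2r)-\cot\frac r{\sqrt2}\Big)r_\alpha r_{\bar\beta}
\end{equation}
within the cut locus. They also showed \cite[Corollary 3.2]{TY} that $M=(\CP^n,g_{FS})$ if $M$ contains compact complex submanifolds $P,Q$ with $d(P,Q)=d_0$ and $\dim P+\dim Q=n-1$. After work of Liu and Yuan \cite{LY}, Datar and Seshadri \cite{DS} reached this conclusion from $BK\ge1$ and $\operatorname{diam}M=d_0$.

The bound $\operatorname{diam}M\le d_0$ needs only that the holomorphic sectional curvature is at least $2$, written $HSC\ge2$ (Tsukamoto \cite{Ts}). Xiong and Yang \cite[Problem 3.5]{XY} asked about equality under this weaker hypothesis. Chu, Lee and Zhu \cite{CLZ} observed that equality holds for products
\begin{equation}\label{product}
(\CP^k,a\,g_{FS})\times(\CP^{n-k},(1-a)g_{FS}),\qquad 0<k<n,\quad 0<a<1.
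\end{equation}
They proved rigidity for metrics on $\CP^n$ whose volume is not $m^{-n}$ times that of $g_{FS}$ for an integer $m\ge2$. They also extended the corollary of Tam and Yu to $HSC\ge2$ when $P$ is a point. Recently Zhu \cite{Zhu} extended it to all $P,Q$ with $\dim P+\dim Q=n-1$.

Our first result shows that the defect in \eqref{TY} at a single point can determine the whole manifold. See Theorems \ref{hess-t} and \ref{rigid-t}.

\smallskip
{\it Let $M^n$ be a compact K\"ahler manifold with $HSC\ge2$, let $\gamma$ be a minimizing geodesic of length $d_0$, and let $r$ be the distance from $\gamma(0)$. Then \eqref{TY} holds at the interior points of $\gamma$, and the difference of its two sides has constant rank $b$ there. If $b=0$, then $M$ is holomorphically isometric to $(\CP^n,g_{FS})$. If $b=1$, then $M$ is holomorphically isometric to a product \eqref{product}.}
\smallskip

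This leads to the optimal form of the corollary of Tam and Yu. See Corollary \ref{PQ-c} and Proposition \ref{example}.

\smallskip
{\it Suppose that $HSC\ge2$ and that $P,Q$ are compact complex submanifolds with $d(P,Q)=d_0$. If $\dim P+\dim Q\ge n-2$, then $M$ is $(\CP^n,g_{FS})$ or a product \eqref{product}. For every $n\ge3$ there is an example with $\dim P+\dim Q=n-3$ which is not biholomorphic to any homogeneous manifold.}
\smallskip

We also settle the equality case of Tsukamoto's bound in three situations. See Corollaries \ref{surface-c} and \ref{CPn-c}.

\smallskip
{\it Suppose that $HSC\ge2$ and $\operatorname{diam}M=d_0$. If $n=2$, then $M$ is $(\CP^2,g_{FS})$ or a product of two round spheres. If $M$ is biholomorphic to $\CP^n$, then $M$ is $(\CP^n,g_{FS})$. If the bisectional curvature is nonnegative, then $M$ is Hermitian symmetric.}
\smallskip

By the examples, maximal diameter alone does not force $M$ to be symmetric in any dimension $n\ge3$. We do not classify the manifolds with $b\ge2$.

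We start from the totally geodesic sphere through $\gamma$, found in \cite{LY} for $BK\ge1$ and in \cite{CLZ} for $HSC\ge2$. The curvature inequality along $\gamma$ which underlies \eqref{TY} is also in \cite[Lemma 2.1]{CLZ}. It comes from varying a complex line at a fixed point. We vary the point as well, and this determines the normal bundle of the sphere. That is the subject of \S2. In \S3 we deform the sphere and prove the rigidity statements, and \S4 contains the examples.

\section{Complex Hessian comparison along a diameter}

Throughout, $(M^n,g)$ is a compact connected K\"ahler manifold with $HSC\ge2$ and $n\ge2$. It is simply connected by \cite{Ts}. Hermitian products $\la\cdot,\cdot\ra$ are linear in the first variable. Put
$$T_{i\bar jk\bar l}=R_{i\bar jk\bar l}-g_{i\bar j}g_{k\bar l}-g_{i\bar l}g_{k\bar j}.$$
On the bundle $\cP$ of complex lines in $T^{1,0}M$, define $h(\C e)=T(e,\bar e,e,\bar e)$ for $|e|=1$. Our curvature assumption is $h\ge0$.

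\begin{defn}
An \emph{extremal sphere} is a holomorphic, totally geodesic immersion $f:\CP^1\to M$ whose induced metric has constant curvature $2$.
\end{defn}

By \cite[Proposition 1.6 and its proof]{CLZ}, every minimizing geodesic of length $d_0$ is a meridian of an embedded extremal sphere, and its endpoints are the poles.

We describe the normal geometry of such a sphere in a M\"obius invariant way. Let $E$ be a Hermitian holomorphic vector bundle on $\CP^1$. In an affine coordinate $z$ write $\p=\p_z$, $\bp=\p_{\bar z}$, $\n=\n_z$, $\bn=\n_{\bar z}$, and let $B=[\n,\bn]$ be the curvature. A quantity has \emph{weight} $(k,l)$ if the change $z=(aw+b)/(cw+d)$, $ad-bc=1$, multiplies it by $j^k\bar j^{\,l}$, where $j=cw+d$. We regard sections of $E(1)=E\otimes\cO(1)$ as $E$-valued quantities of weight $(1,0)$ and measure them with the metric of $E$.

Let $S$ be a smooth conjugate linear endomorphism of $E$ of weight $(-3,-1)$ such that $\sigma(V,W)=\la V,SW\ra$ is symmetric. For a section $V$ of $E(1)$ put
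$$\cD V=\n^2V-SV,\qquad \cQ(V)=|\cD V|^2-\Re\bp^2\la\cD V,V\ra.$$
By Bol's identity $\p_w^2(ju)=j^{-3}\p_z^2u$, these have weights $(-3,0)$ and $(-3,-3)$.

\begin{defn}
The pair $(E,S)$ is \emph{admissible} if $\cQ(V)\ge0$ for all local holomorphic sections $V$ of $E(1)$.
\end{defn}

Let $V$ be holomorphic and $W=\n V$. Then
\begin{equation}\label{Q0}
\cQ(V)=|\cD V|^2-\p^2\bp^2|V|^2+\Re\p^2\big(\sigma(V,V)\big).
\end{equation}
Expanding with $\bn W=-BV$ gives $\cQ=\cQ_1+\Re\cQ_2$, where
\begin{equation}\label{Q12}
\begin{split}
\cQ_1={}&4\la BW,W\ra+4\Re\la(\n B)V,W\ra+\la(\bn\n B)V,V\ra\\
&-2|BV|^2+|SV|^2,\\
\cQ_2={}&2\sigma(W,W)+4(\n\sigma)(V,W)+(\n^2\sigma)(V,V).
\end{split}
\end{equation}
So admissibility means $|\cQ_2|\le\cQ_1$ for all $V,W$. In particular
\begin{equation}\label{SB}
|\sigma(W,W)|\le2\la BW,W\ra.
\end{equation}
Hence $B\ge0$, and $S$ vanishes on $\ker B$.

We will use the following \emph{splitting property} of admissible pairs. If $E'\subset E$ is a holomorphic subbundle with $\deg E'=\deg E$, then $E'$ is parallel, $B=S=0$ on its orthogonal complement, and $(E',S)$ is admissible. Indeed, $E/E'$ has degree zero, and its curvature is the compression of $B$ plus the nonnegative second fundamental form term. Both must vanish.

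\begin{lem}\label{geom-l}
Let $f$ be an extremal sphere with normal bundle $N$, and let $E=N\otimes\cO(-1)$. There is an admissible pair $(E,S)$ with the following properties. Let $z$ be a stereographic coordinate and let $e$ be the unit vector along $\p_z$. For $V,W\in N=E(1)$ we have $|V|^2=(1+|z|^2)|V|_g^2$ and
\begin{equation}\label{BS}
\la BV,W\ra=\frac{T(e,\bar e,V,\bar W)}{1+|z|^2},\qquad
\la SV,W\ra=\frac{T(e,\bar V,e,\bar W)}{1+|z|^2}.
\end{equation}
If $f_\ve(z)$ is a local deformation of $f$, holomorphic in $(z,\ve)$, with variation field $V\in N$, then for real $\ve$
\begin{equation}\label{hessh}
h(\C\,\p f_\ve)=\ve^2(1+|z|^2)^3\cQ(V)+O(\ve^3).
\end{equation}
\end{lem}

\begin{proof}
By passing to an immersed tubular neighborhood we may assume that $f$ is an embedding. Its area is $2\pi$, so on this neighborhood the K\"ahler form is the curvature of a Hermitian holomorphic line bundle extending $\cO(1)$. Let $\pi:X\to M$ be the dual bundle with the zero section removed, and let $\rho$ be the norm on it. Give $X$ the cone metric with potential $\rho^2$. Expanding the potential in normal coordinates gives the standard formula $R^X=\rho^2\pi^*T$.

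The part $\Pi$ of $X$ over the sphere is the flat $\C^2\setminus\{0\}$. It is totally geodesic by the Gauss equation, and its normal bundle is the pullback of $E$. An affine coordinate corresponds to a line $\xi(z)=\xi_0+z\xi_1$ in $\Pi$ with $\det(\xi_0,\xi_1)=1$. Along this line define $SV=R^X(\xi_1,\bar V)\xi_1$. A change of coordinate multiplies $\rho^2$ by $|j|^2$, $d\pi(\xi_1)$ by $j^{-2}$, and the projection of a vector of $E$ by $j^{-1}$. So $S$ has weight $(-3,-1)$. A unitary basis $\xi_0,\xi_1$ gives \eqref{BS}.

Lift $f_\ve$ to a holomorphic map $\phi(z,\ve)$ into $X$ with $\phi=\xi$ and $\p_\ve\phi=V\in E$ at $\ve=0$. Put $\tau=\p\phi$ and $u=|\tau|^2$. The Gauss equation reads
$$R^X(\tau,\bar\tau,\tau,\bar\tau)=|(\n\tau)^\perp|^2-u\,\p\bp\log u.$$
Let $Y=\n_\ve\p_\ve\phi$. At $\ve=0$ we have $\n\tau=0$, $u$ is constant, and
\begin{gather*}
(\n_\ve+\n_{\bar\ve})\n\tau=\cD V,\qquad u_\ve=0,\qquad u_{\ve\bar\ve}=\p\bp|V|^2,\\
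u_{\ve\ve}=\p\la Y,\tau\ra,\qquad \bp\la Y,\tau\ra=-\sigma(V,V).
\end{gather*}
By \eqref{Q0}, $R^X(\tau,\bar\tau,\tau,\bar\tau)=\ve^2\cQ(V)+O(\ve^3)$ for real $\ve$. This is \eqref{hessh}, and $h\ge0$ gives admissibility.
\end{proof}

\begin{lem}\label{line-l}
Let $(E,S)$ be admissible, with $E$ a line bundle of degree one. Let $\fe\not\equiv0$ be a holomorphic section vanishing at $z=\infty$, and put $\kappa=|\fe|^2$. Then
$$\kappa^{-1}=c_0+\Re(c_1z)+c_2|z|^2,\qquad c_0,c_2>0,$$
and $S$ vanishes nowhere. One can choose $z$ and $\fe$ so that $\kappa^{-1}=1+|z|^2$ and, for all holomorphic functions $\varphi$,
\begin{equation}\label{Qline}
\cQ(\varphi\fe)=8\kappa^3\big(\Im(\varphi'-2\bar z\kappa\varphi)\big)^2.
\end{equation}
\end{lem}

\begin{proof}
Where $B>0$, put $W'=W+\frac12(\p\log B)V$. Then
$$\cQ_1=4B|W'|^2+\big(B\,\p\bp\log B-2B^2+|S|^2\big)|V|^2.$$
Since $|S|\le2B$, we get $\p\bp\log B\ge-2B=2\p\bp\log\kappa$. So $\log(B/\kappa^2)$, with the value $-\infty$ where $B=0$, is subharmonic on $\C$. It is bounded above, because $B=O(|z|^{-4})$ and $\kappa$ is comparable to $|z|^{-2}$ at infinity. Also $B\not\equiv0$. Thus $B/\kappa^2$ is a positive constant. It follows that $|S|=2B$ and that $B|dz|^2$ is a metric of constant curvature $4$ on $\CP^1$. This gives the form of $\kappa$, and we can arrange that $\kappa^{-1}=1+|z|^2$ and $B=\kappa^2$.

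Now $\cQ_1=4B|W'|^2$, so $|\cQ_2|\le\cQ_1$ forces $\cQ_2=2\sigma(W',W')$. Comparing with \eqref{Q12} gives $\n\sigma=(\p\log\kappa)\sigma$. Hence $\sigma(\fe,\fe)/\kappa^3$ is antiholomorphic. It has modulus $2$, so it equals $-2$ after $\fe$ is multiplied by a unit constant. This gives \eqref{Qline}.
\end{proof}

Let $\gamma$ be a circular arc in $\CP^1$ with distinct endpoints. Choose an affine coordinate in which $\gamma$ is an interval of the real axis, with parameter $t$. For sections of $E(1)$ along $\gamma$ vanishing at the ends, define the real quadratic form
$$I(V)=\int_\gamma\big(|\n_tV|^2-\la BV,V\ra+\Re\sigma(V,V)\big)dt.$$
By Borel's lemma a smooth $V$ has an \emph{almost holomorphic} extension, that is, one for which $\bn V$ vanishes to infinite order along $\gamma$. For it $\cD V=\n_t^2V+BV-SV$ on $\gamma$, so
\begin{equation}\label{I}
I(V)=-\Re\int_\gamma\la\cD V,V\ra\frac{dz^2}{|dz|}.
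\end{equation}
This expression is the same in all affine coordinates.

We call $(E,S)$ \emph{stable} between $p$ and $q$ if $I\ge0$ on every circular arc from $p$ to $q$. Let $\cJ$ be the real vector space of global holomorphic sections of $E(1)$ which vanish at $p$ and $q$ and satisfy $\cD V=0$. Unless stated otherwise we take $p=0$ and $q=\infty$, so the arcs are the rays $\gamma_\theta(t)=te^{\ii\theta}$. The next lemma is a degenerate strong maximum principle, in the spirit of Bony's principle as used in \cite{BS}.

\begin{lem}\label{null-l}
Let $(E,S)$ be admissible and stable between $p$ and $q$. For every $\theta$, restriction identifies $\cJ$ with the null space of the form $I_\theta$ of $\gamma_\theta$. Moreover, $\la V,V'\ra$ is real for all $V,V'\in\cJ$.
\end{lem}

\begin{proof}
Let $V$ vanish at $p,q$ and be almost holomorphic along $\gamma_\theta$. Write $t=e^s$, $m=\la\cD V,V\ra$ and $\tilde m=te^{2\ii\theta}m$. Then
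$$\big((\p_s+\ii\p_\theta)^2-1\big)\tilde m=4t^3\bp^2m,$$
and $\tilde m$ decays exponentially, with its derivatives, as $s\to\pm\infty$. By \eqref{I}, $I_{\theta+\delta}(V)$ agrees with $-\Re\int_{\gamma_{\theta+\delta}}\tilde m\,ds$ to infinite order in $\delta$. Also $\cQ(V)\ge0$ on $\gamma_\theta$, since $\cQ$ depends on a finite jet. Integrating in $s$, we get
\begin{equation}\label{I''}
\frac{d^2}{d\delta^2}\Big|_{\delta=0}I_{\theta+\delta}(V)+I_\theta(V)\le4\int_{\gamma_\theta}t^2|\cD V|^2dt.
\end{equation}

Fix $\theta_1$ and let $k$ be the nullity of $I_{\theta_1}$. Choose smooth sections $\phi_1,\dots,\phi_k$, supported away from $p$ and $q$, so that
$$\pi_\theta V=\Big(\Re\int_{\gamma_\theta}\la V,\phi_i\ra dt\Big)_{i=1}^k$$
maps the null space isomorphically onto $\R^k$ when $\theta=\theta_1$. For $\theta$ near $\theta_1$ the form $I_\theta+|\pi_\theta|^2$ is coercive on $H^1_0$ of the closed arc. So $I_\theta$ has a unique minimizer $V_{\theta,x}$ subject to $\pi_\theta V=x$. It is linear in $x$ and smooth in all variables. Write the minimum as $x\cdot A(\theta)x$. Then $A\ge0$ and $A(\theta_1)=0$.

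Choose almost holomorphic extensions $\tilde V_{\theta,x}$, linear in $x$. We have $\p_\delta|_{\delta=0}\pi_{\theta+\delta}\tilde V_{\theta,x}=L(\theta)x$ for a smooth matrix $L$. Replace $\pi_\theta$ by $G(\theta)\pi_\theta$, where $G'=-GL$ and $G(\theta_1)$ is the identity. After this change
$$x_\delta:=\pi_{\theta+\delta}\tilde V_{\theta,x}=x+O(\delta^2|x|).$$
The Euler--Lagrange equation says that $\cD\tilde V_{\theta,x}$ is, on $\gamma_\theta$, a combination of the $\phi_i$ with coefficients $O(|Ax|)$. Furthermore
$$x_\delta\cdot A(\theta+\delta)x_\delta\le I_{\theta+\delta}(\tilde V_{\theta,x}),$$
with equality at $\delta=0$. So \eqref{I''} gives $x\cdot A''x\le C|Ax|$ for $|x|=1$, and hence $(\tr A)''\le C\tr A$. The nonnegative function $\tr A$ vanishes with its derivative at $\theta_1$. Therefore $A=0$ near $\theta_1$, and the $V_{\theta,x}$ are exactly the null fields.

Now \eqref{I''} and stability give $I_{\theta+\delta}(\tilde V_{\theta,x})=o(\delta^2)$. By coercivity, $\tilde V_{\theta,x}-V_{\theta+\delta,x}=o(\delta)$ in $H^1_0$ on $\gamma_{\theta+\delta}$. So for fixed $x$ the fields $V_{\theta,x}$ form a holomorphic section on a sector. Continuing from sector to sector, any null field extends to a holomorphic section $V$ on the universal cover of $\C^*$ which is null on every ray. In particular $\cD V=0$. The Cauchy--Riemann equation shows that $w(\theta)=\n_tV|_{t=0}$ satisfies $w'=\ii w$. A null field is determined by $w$, so $V$ is single valued. Its singularities at $p$ and $q$ are removable, and $V\in\cJ$. Conversely, elements of $\cJ$ restrict injectively to null fields.

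For $V,V'\in\cJ$, the function $\p^2\la V,V'\ra=\la SV,V'\ra$ is symmetric in $V$ and $V'$. Thus $\p^2\Im\la V,V'\ra=0$, and so $\Im\la V,V'\ra=c_0+\Re(c_1z)+c_2|z|^2$. This function is bounded on $\C$ and vanishes at $0$. Hence it is zero.
\end{proof}

\begin{lem}\label{flat-l}
If $(E,S)$ is admissible and stable between $p$ and $q$, and $\cJ=0$, then $B=0$.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of $x\ne p$ such that $I$ is positive definite on all circular arcs from $p$ to $x$. It is open, and it contains $q$ by Lemma \ref{null-l}. Let $x\ne p,q$ lie in its closure. Then the pair is stable between $p$ and $x$. One arc from $p$ to $x$ is part of an arc from $p$ to $q$, so $I$ is positive definite on it. By Lemma \ref{null-l}, applied to $p$ and $x$, we get $x\in\Omega$. Therefore $\Omega=\CP^1\setminus\{p\}$.

Now use a coordinate with $p=\infty$. Then $I\ge0$ for compactly supported fields on every horizontal line. Multiply a parallel real orthonormal frame by a cutoff function $\chi$, and sum $I$ over the resulting fields. The real trace of $S$ is zero, so $\int\chi^2\tr B\le\operatorname{rank}E\int(\chi')^2$. Let $\chi\to1$ with $\int(\chi')^2\to0$. Since $B\ge0$, we obtain $B=0$.
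\end{proof}

To remove null fields we use an infinitesimal version of K\"ahler reduction.

\begin{lem}\label{red-l}
Let $(E,S)$ be admissible and stable between $p$ and $q$, and let $0\ne V_0\in\cJ$. Then $\fe=V_0/z$ generates a line subbundle of $E$ of degree one, and $\n\fe(0)=0$. The quotient $\hat E$, with the quotient metric, carries an admissible stable pair $(\hat E,\hat S)$. Projection identifies $\cJ/\R V_0$ with the space $\hat\cJ$ of this pair.
\end{lem}

\begin{proof}
A nonzero null field of a nonnegative index form has no interior zeros and has simple zeros at the ends. So $V_0$ has simple zeros at $p,q$ and no others, which gives the subbundle. Identify $\hat E$ with its orthogonal complement. For $\hat U\perp V_0$ put
$$\mu=|V_0|^2,\quad \beta=(\n V_0)^\perp,\quad k=\mu^{-1}\la\beta,\hat U\ra,\quad
\hat S\hat U=(S\hat U)^\perp-2k\beta.$$
Then $\hat S$ has the required weight and symmetry.

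We check that $\hat S$ is smooth at $p$; the point $q$ is treated in the same way. Applying powers of $\n$ to $\n^2(z\fe)=\bar zS\fe$ gives $\n^i\fe(0)=0$ for all $i\ge1$. So the Taylor series of $\n\fe$ is divisible by $\bar z$, and therefore $\n\fe/\bar z$ is smooth. Thus $\beta/|z|^2$ is smooth. Since $\mu=|z|^2|\fe|^2$, so is $\hat S$.

Let $U=\hat U+\psi V_0$ be a local holomorphic section away from $p,q$, and put $\chi=\Im\psi$. Then $\bp\psi=\bar k$ and $\bn\hat U=-\bar kV_0$. Using $\cD V_0=0$ and $\psi=\bar\psi+2\ii\chi$, we get
$$\cD U=\cD\hat U+(\p k)V_0+2k\n V_0+2\ii\,\n^2(\chi V_0).$$
The sum of the first three terms is orthogonal to $V_0$. Indeed, $\n$ preserves $V_0^\perp$, and
$$\la S\hat U,V_0\ra=\la\n^2V_0,\hat U\ra=\p(k\mu)+k\,\p\mu.$$
Consequently
\begin{equation}\label{redD}
\cD U=\hat\cD\hat U+2\ii\,\n^2(\chi V_0).
\end{equation}
Since $U$ is holomorphic, $\la\cD U,U\ra=\la\hat\cD\hat U,\hat U\ra+2\ii\,\p^2(\mu\chi\bar\psi)$. Hence
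$$\Re\bp^2\la\cD U,U\ra=\Re\bp^2\la\hat\cD\hat U,\hat U\ra+2\p^2\bp^2(\mu\chi^2).$$
Given a holomorphic section of $\hat E(1)$ and a point, we may add a holomorphic function to $\psi$ so that the lift $U$ has $\chi=\p\chi=\p^2\chi=0$ at that point. There
$$\hat\cQ(\hat U)=\cQ(U)+8\mu(\p\bp\chi)^2\ge0.$$
By continuity at $p$ and $q$, the pair $(\hat E,\hat S)$ is admissible.

Rotate $z$ so that a given ray is the positive real axis, and let $\hat U$ be a smooth field along it vanishing at the ends. Then
\begin{gather*}
|\hat\n_t\hat U|^2=|\n_t\hat U|^2-\mu|k|^2,\qquad
\la\hat B\hat U,\hat U\ra=\la B\hat U,\hat U\ra+\mu|k|^2,\\
\hat\sigma(\hat U,\hat U)=\sigma(\hat U,\hat U)-2\mu\bar k^2.
\end{gather*}
So $\hat I(\hat U)=I(\hat U)-4\int\mu(\Re k)^2$. For real $\psi$ we have $I(\psi V_0)=\int\mu(\psi')^2$ and $I(\psi V_0,\hat U)=-2\int\mu\psi'\Re k$, because $V_0$ is null. Therefore
$$I(\hat U+\psi V_0)=\hat I(\hat U)+\int\mu(\psi'-2\Re k)^2dt.$$
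The equation $\psi'=2\Re k$ has a smooth solution on the closed arc. So $\hat I\ge0$, and each null field of $\hat I$ lifts to a null field of $I$. In the other direction, if $U\in\cJ$, then $\chi=0$ by Lemma \ref{null-l}, and $\hat U\in\hat\cJ$ by \eqref{redD}. If moreover $\hat U=0$, then $\psi$ is real and holomorphic, hence constant.
\end{proof}

\begin{prop}\label{split-p}
Let $(E,S)$ be admissible and stable between $0$ and $\infty$, and let $b=\dim_\R\cJ$. There is a parallel orthogonal splitting $E=E_0\oplus E_1\oplus\dots\oplus E_b$ with $B=S=0$ on $E_0$. For $a\ge1$, $E_a$ is a line bundle of degree one with a holomorphic frame $\fe_a$ over $\C$ such that
$$|\fe_a|^2=\frac1{1+c_a|z|^2},\qquad S\fe_a=-2B\fe_a=\frac{-2c_a\fe_a}{(1+c_a|z|^2)^2},\qquad c_a>0.$$
\end{prop}

\begin{proof}
Let $z\fe_1,\dots,z\fe_b$ be a basis of $\cJ$. Apply Lemma \ref{red-l} $b$ times and then Lemma \ref{flat-l}. This shows that the $\fe_a$ form a frame over $\C$ of a subbundle $E'$ whose quotient is flat. By the splitting property we may assume $E=E'$. The Gram matrix $\Gamma(z)$ of the $\fe_a$ is real by Lemma \ref{null-l}, and $d\Gamma(0)=0$ by Lemma \ref{red-l}.

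Let $\lambda\ne0$ be a real linear form on $\cJ$. Reducing by a basis of $\ker\lambda$ leaves an admissible line bundle of degree one. If $\lambda(z\fe)=1$, the image of $\fe$ in it has squared norm $1/\Gamma^{-1}(\lambda,\lambda)$. By Lemma \ref{line-l} and $d\Gamma(0)=0$, we have $\Gamma^{-1}(\lambda,\lambda)=c_0+c_2|z|^2$ with $c_0,c_2>0$. So $\Gamma^{-1}=\Gamma_0+|z|^2\Gamma_1$ for constant positive definite matrices $\Gamma_0,\Gamma_1$. A real change of basis makes $\Gamma_0$ the identity and $\Gamma_1$ diagonal. The formula for $S$ then follows from $\cD(z\fe_a)=0$.
\end{proof}

\begin{thm}\label{hess-t}
Let $d(p,q)=d_0$, and let $C$ be an extremal sphere with poles $p,q$ and normal bundle $N$. There is an integer $0\le b\le n-1$ such that:
\begin{enumerate}
\item[(i)] $N\cong\cO(1)^{n-1-b}\oplus\cO(2)^b$. In particular $c_1(M)\cdot C=n+1+b\le2n$.
\item[(ii)] Along every meridian, $q$ is conjugate to $p$ with multiplicity $b+1$.
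\item[(iii)] At every point of $C\setminus\{p,q\}$ the distance $r$ from $p$ satisfies \eqref{TY}, and the difference of the two sides has rank $b$.
\item[(iv)] If $P\ni p$ and $Q\ni q$ are complex submanifolds with $d(P,Q)=d_0$, then $b\le n-1-\dim P-\dim Q$.
\end{enumerate}
\end{thm}

\begin{proof}
Take a stereographic coordinate in which a given meridian is the positive real axis, so that $t=\tan(r/\sqrt2)$. By \eqref{BS}, the Jacobi equation for fields normal to $C$ is, in a parallel unitary frame,
$$v_{rr}+\tfrac12v+\tfrac12(1+t^2)^2(B-S)v=0.$$
In a parallel unitary frame of $E$ the same field is $V=\sqrt{1+t^2}\,v$, and the equation becomes $V_{tt}+(B-S)V=0$. This is the Jacobi equation of $I$. Every meridian is minimizing and so has no interior conjugate point. Hence $(E,S)$ is stable, and Proposition \ref{split-p} gives (i). Fields tangent to $C$ contribute $1$ to the multiplicity, so Lemma \ref{null-l} gives (ii).

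The Jacobi equation decouples along the real lines spanned by $\fe_a$ and $\ii\,\fe_a$. Up to constant factors, its solutions vanishing at $p$ are respectively
$$\frac t{\sqrt{1+c_at^2}}\qquad\text{and}\qquad\sqrt{1+c_at^2}\,\arctan(\sqrt{c_a}\,t).$$
On $E_0$ they are linear in $t$. So $(r_{\alpha\bar\beta})$ is diagonal in an adapted frame. Its entry along $C$ is $\frac1{\sqrt2}\cot(\sqrt2r)$, and its entries on $E_0$ are $\frac1{\sqrt2}\cot\frac r{\sqrt2}$. These agree with the right side of \eqref{TY}. Its entry on $E_a$ is
$$\frac12\frac d{dr}\log\frac{t\arctan(\sqrt{c_a}\,t)}{1+t^2}
=\frac1{\sqrt2}\cot\frac r{\sqrt2}+\frac12\frac d{dr}\log\frac{\arctan(\sqrt{c_a}\,t)}t.$$
The last term is strictly negative, which proves (iii).

For (iv) we argue as in \cite[Lemma 2.1]{Zhu}. The meridian realizes $d(P,Q)$, so $T_pP$ and $T_qQ$ are normal to $C$. Let $X,Y$ be real parallel fields with $X(0)\in T_pP$ and $Y(d_0)\in T_qQ$. Put $U=\cos(r/\sqrt2)X+\sin(r/\sqrt2)Y$, and add the second variations for $U$ and $JU$. The second fundamental form terms cancel because $P$ and $Q$ are complex. We obtain
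$$0\le-2\sqrt2\,g(X,Y)-\int_0^{d_0}(1+t^2)^2g(BU,U)\,dr.$$
Taking $Y=0$ and then $X=0$ gives $BX=BY=0$. Taking both signs of $Y$ then gives $g(X,Y)=0$. Thus $\dim P+\dim Q\le\dim_\C\ker B=n-1-b$.
\end{proof}

\section{Diameter rigidity}

For $b\in\{0,1\}$, let $\cZ_b\subset\cP$ be the set of tangent lines to extremal spheres with $\deg E=b$. In this definition the meridians need not be minimizing. Clearly $h=0$ on $\cZ_b$.

\begin{lem}\label{deform-l}
If $\cZ_0\ne\emptyset$, then $h\equiv0$. If $\cZ_1\ne\emptyset$, then $\cZ_1$ meets every fiber of $\cP\to M$ in a nonempty real hypersurface, and $h$ does not vanish identically on any fiber.
\end{lem}

\begin{proof}
Isometric totally geodesic immersions of a fixed sphere form a compact family, so $\cZ_b$ is compact. Let $f$ be an extremal sphere with $\deg E=b$, and let $\tilde C\subset\cP$ be the image of its tangent lift $\tilde f$. The lift is an embedding. Indeed, if it identifies two points, then $f$ is invariant under a nontrivial rotation, which is impossible for an immersion at a fixed point of the rotation. We will determine $\cZ_b$ near $\tilde C$.

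\smallskip
\emph{Step 1: the function $h$ near $\tilde C$.}
If $b=0$, then $B=S=0$; put $N_0=N$. If $b=1$, then $B\ge0$ gives $E\cong\cO(1)\oplus\cO^{n-2}$. By the splitting property, $N=N_0\oplus N_1$, where $B=S=0$ on $N_0\cong\cO(1)^{n-2}$, and $N_1\cong\cO(2)$ is described by Lemma \ref{line-l}.

In both cases $H^1(f^*TM)=0$. So there is a holomorphic family of immersions $f_\tau$, for $\tau$ near $0$ in $H^0(N)$, whose variation in the direction $V$ is $V$. Global sections of $N$ realize all $1$-jets at each point. Hence $(\tau,z)\mapsto\tilde f_\tau(z)\in\cP$ is a submersion along $\tau=0$. By \eqref{hessh} and \eqref{Qline}, the Hessian of $h$ has rank $b$ along $\tilde C$. For $b=1$ it is nonzero on the fibers of $\cP\to M$.

If $b=1$, choose a vector field $\xi$ near $\tilde C$ with $\xi\xi h>0$. This is possible since $\tilde C$ is simply connected. Let $\Sigma$ be the hypersurface $\xi h=0$, and extend $h|_\Sigma$ to a function $h_0$ which is constant along $\xi$. Then
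$$h=y^2+h_0,$$
where $y$ is a smooth defining function of $\Sigma$. If $b=0$, put $y=0$, $h_0=h$ and $\Sigma=\cP$. In both cases $h_0\ge0$, and $h_0$ vanishes on $\tilde C$ with its first and second derivatives. Taylor's formula along $-\n h_0$ gives Glaeser's inequality \cite{Gl}: within distance $\delta$ of $\tilde C$ we have $|dh_0|^2\le2h_0\sup|\n^2h_0|$, the supremum being taken within distance $2\delta$. Thus
\begin{equation}\label{glaeser}
dh=2y\,dy+o(1)\sqrt h\qquad\text{as one approaches }\tilde C.
\end{equation}

\smallskip
\emph{Step 2: a linear system.}
Let $A=A_\tau$ be the second fundamental form of $f_\tau$, evaluated twice on a unit $(1,0)$ tangent vector $e$. The curve $f_\tau$ has area $2\pi$ and curvature $2+h-|A|^2$. By the Gauss--Bonnet theorem,
\begin{equation}\label{GB}
\int|A_\tau|^2=\int h\circ\tilde f_\tau.
\end{equation}
For a normal vector $W$, let $\bar W^v$ and $\bar W^h$ be the vertical and horizontal lifts of $\bar W$ to $\cP$. Then $dh(\bar W^v)=2R(e,\bar e,e,\bar W)$ and $dh(\bar W^h)=(\n_{\bar W}R)(e,\bar e,e,\bar e)$. The Codazzi equation, its derivative, and the second Bianchi identity give
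\begin{equation}\label{codazzi}
\begin{split}
\la\n_{\bar e}A,W\ra&=-\tfrac12dh(\bar W^v),\\
\la\n^2_{\bar e,\bar e}A,W\ra&=-dh(\bar W^h)-R(e,\bar A,e,\bar W).
\end{split}
\end{equation}
Along $f$, consider the following system for a section $Z$ of $K_{\CP^1}^2\otimes N$ and a real function $\eta$, where $\eta=0$ if $b=0$:
\begin{equation}\label{linear}
\begin{split}
\la\n_{\bar e}Z,W\ra&=-\eta\,dy(\bar W^v),\\
\la\n^2_{\bar e,\bar e}Z,W\ra&=-2\eta\,dy(\bar W^h)-R(e,\bar Z,e,\bar W).
\end{split}
\end{equation}
Let $\cK$ be the space of its $L^2$ weak solutions. By \eqref{glaeser} and \eqref{codazzi}, the derivative $(Z_V,\eta_V)$ of $(A_\tau,y\circ\tilde f_\tau)$ at $\tau=0$ in the real direction $V$ belongs to $\cK$. We claim that every element of $\cK$ arises in this way.

For $W\in N_0$ we have $dy(\bar W^v)=0$. So the $N_0$ component of $Z$ is a holomorphic section of a sum of copies of $\cO(-3)$, and it vanishes. This proves $\cK=0$ when $b=0$.

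Let $b=1$. For $0\ne W\in N_1$, both $dy(\bar W^v)$ and $R(e,\bar W,e,\bar W)$ are nonzero. In particular $Z$ determines $\eta$. Substituting the first equation of \eqref{linear} in the second gives, locally,
\begin{equation}\label{Zeta}
Z=a\,\p\eta+a'\eta,
\end{equation}
with $a,a'$ smooth and $a\ne0$. The first equation then becomes a linear equation for $\eta$ with principal part $\p\bp\eta$, so $\eta$ is smooth.

We identify this equation from its known solutions. In the coordinate of \eqref{Qline}, the $N_1$ component of $V$ is $\varphi\fe$, where $\varphi$ is a polynomial of degree at most two. By \eqref{hessh},
\begin{equation}\label{etaV}
\eta_V=w\,\Im\Big(\varphi'-\frac{2\bar z\varphi}{1+|z|^2}\Big)
\end{equation}
for a nowhere zero smooth function $w$ on $\CP^1$. The functions $\eta_V/w$ are exactly the first spherical harmonics of the unit round metric in this coordinate. The equation for $\eta/w$, suitably normalized, differs from $(\Delta+2)(\eta/w)=0$ by an operator of order at most one. That operator annihilates the first harmonics. They realize all real $1$-jets at each point, so the operator is zero. Hence $\eta/w$ is a first harmonic for every solution, which proves the claim.

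\smallskip
\emph{Step 3: nearby extremal spheres.}
Identify the normal bundles of the $f_\tau$ smoothly with $N$, and regard $\cK$ as a space of sections $Z$. Let $\Psi(\tau)$ be the $L^2$ projection of $A_\tau$ to $\cK$. By Step 2, $\Psi$ is a submersion at $0$. So $\mathcal M=\Psi^{-1}(0)$ is a manifold near $0$, with tangent space $\{V:Z_V=0\}$.

We show that $A_\tau=0$ for $\tau\in\mathcal M$ near $0$. Otherwise take $\tau_i\to0$ in $\mathcal M$ with $\ve_i=\|A_{\tau_i}\|_{L^2}>0$. By \eqref{glaeser}--\eqref{codazzi} and the elliptic estimate for $\bp$, the sections $A_{\tau_i}/\ve_i$ are bounded in $H^1$. By \eqref{GB}, the functions $y\circ\tilde f_{\tau_i}/\ve_i$ are bounded in $L^2$. Along a subsequence, the former converge strongly in $L^2$ to some $Z$, and the latter converge weakly to some $\eta$. The error in \eqref{glaeser} has $L^2$ norm $o(\ve_i)$ by \eqref{GB}, so $(Z,\eta)$ solves \eqref{linear}. But $Z$ has norm one and is orthogonal to $\cK$, a contradiction. By \eqref{GB} we also have $h\circ\tilde f_\tau=0$. So these $f_\tau$ are extremal spheres with $\deg E=b$.

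The evaluation map $\mathcal M\times\CP^1\to\Sigma$ is a submersion along $\tau=0$. For $b=0$ this was noted in Step 1. For $b=1$, a tangent vector to $\Sigma$ at $\tilde f(z_0)$ is given, modulo $T\tilde C$, by the $1$-jet of some $V$ with $\eta_V(z_0)=0$. By \eqref{etaV}, we can add to $V$ a section of $N_1$ with a double zero at $z_0$ so that $d\eta_V(z_0)=0$ as well. Then $\eta_V\equiv0$, and $Z_V=0$ by \eqref{Zeta}. So $V$ is tangent to $\mathcal M$.

Therefore $\cZ_b=\Sigma$ near $\tilde C$. For $b=0$, this makes $\cZ_0$ open and closed in $\cP$. For $b=1$, it makes $\cZ_1$ a compact hypersurface transverse to the fibers, whose image in $M$ is open and closed. The Hessian of $h$ along the fibers is nonzero on $\cZ_1$, which gives the last assertion.
\end{proof}

\begin{lem}\label{square-l}
If $\cZ_1\ne\emptyset$, there is a smooth Hermitian form $\ell$ on $M$, indefinite at every point, such that
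\begin{equation}\label{square}
T_{i\bar jk\bar l}=\ell_{i\bar j}\ell_{k\bar l}+\ell_{i\bar l}\ell_{k\bar j}.
\end{equation}
\end{lem}

\begin{proof}
Fix a point of $M$. By Lemma \ref{deform-l}, the nonzero real polynomial $\Theta(v)=T(v,\bar v,v,\bar v)\ge0$ vanishes with its gradient on a real hypersurface of $\C^n$. Some irreducible real factor $\ell$ of $\Theta$ vanishes on an open piece of this hypersurface. For dimensional reasons, every real polynomial vanishing on an open part of that piece is divisible by $\ell$. So $d\ell\ne0$ somewhere on the piece, $\Theta/\ell$ vanishes on it near such a point, and $\ell^2$ divides $\Theta$.

Factors of $\Theta$ are bihomogeneous in $(v,\bar v)$. Since $\ell$ is real, it has bidegree $(1,1)$. After scaling, $\Theta=2\ell(v,\bar v)^2$, which polarizes to \eqref{square}. The form $\ell$ changes sign because it has a regular zero. It is unique up to sign, and $\ell\mapsto\ell^2$ is an immersion away from $0$. As $M$ is simply connected, $\ell$ can be chosen smoothly on $M$.
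\end{proof}

The curvature of a K\"ahler quotient of $\CP^{n+1}$ by a circle has the form \eqref{square}. The next proof recovers the homogeneous coordinates of such a quotient. It uses a connection similar to the tractor connections of c-projective geometry \cite{CEMN}.

\begin{prop}\label{product-p}
If \eqref{square} holds with $\ell$ everywhere indefinite, then $M$ is holomorphically isometric to a product \eqref{product}.
\end{prop}

\begin{proof}
\emph{Step 1: derivatives of $\ell$.}
Write $\ell_w=\n_w\ell$, and suppress a common second argument $\bar u$. The second Bianchi identity gives
$$2\ell(v)\ell_w(v)=\ell(v)\ell_v(w)+\ell(w)\ell_v(v).$$
The polynomial $\ell(v,\bar u)$ is irreducible, since $\ell$ has rank at least two. So $\ell_v(v)=3\alpha(v)\ell(v)$ for a $(1,0)$-form $\alpha$, and $2\ell_w(v)=\ell_v(w)+3\alpha(v)\ell(w)$. Interchanging $v,w$ and solving, we find
\begin{equation}\label{dl}
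\n_k\ell_{i\bar j}=2\alpha_i\ell_{k\bar j}+\alpha_k\ell_{i\bar j}.
\end{equation}
Use unitary frames, and put $\Lambda_{k\bar l}=2\n_{\bar l}\alpha_k+\ell_{k\bar m}\ell_{m\bar l}-g_{k\bar l}$. By \eqref{square} and \eqref{dl}, the Ricci identity for $[\n_k,\n_{\bar l}]\ell_{i\bar j}$ reads
$$\Lambda^*_{k\bar j}\ell_{i\bar l}-\Lambda_{i\bar l}\ell_{k\bar j}+\tfrac12(\Lambda^*-\Lambda)_{k\bar l}\ell_{i\bar j}=0,$$
where $\Lambda^*$ is the adjoint. Contracting with $v^iv^k\bar u^j\bar u^l$ gives $\Lambda^*=\Lambda$. The identity then gives $\Lambda=\tau\ell$ for a real function $\tau$.

In particular $\bp\alpha+\p\bar\alpha=0$. So $\p\alpha$ is a $\p$-exact holomorphic $2$-form on a compact K\"ahler manifold, and it vanishes. Hence $\alpha=-\p\log\rho$ for a positive function $\rho$. By \eqref{dl}, the real form $\Phi=\ii\,\rho^{-1}\ell_{i\bar j}dz^i\wedge d\bar z^j$ is closed.

\smallskip
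\emph{Step 2: a parallel endomorphism.}
Let $\mathcal T=\C s\oplus T^{1,0}M\oplus\C\nu$ be an orthogonal sum, where $s,\nu$ are unit sections of trivial line bundles. Define a unitary connection on $\mathcal T$ by
\begin{align*}
D_ks&=e_k,& D_{\bar k}s&=0,\\
D_ke_i&=\n_ke_i,& D_{\bar k}e_i&=\n_{\bar k}e_i-g_{i\bar k}s-\ell_{i\bar k}\nu,\\
D_k\nu&=\ell_{k\bar j}e_j-\alpha_k\nu,& D_{\bar k}\nu&=\bar\alpha_k\nu.
\end{align*}
By \eqref{dl} and $\p\alpha=0$, its curvature has type $(1,1)$. By \eqref{square}, \eqref{dl} and $\Lambda=\tau\ell$,
$$[D_k,D_{\bar l}]=g_{k\bar l}\operatorname{Id}+\rho^{-1}\ell_{k\bar l}X,$$
where $X$ is the Hermitian endomorphism
$$Xs=\rho\nu,\qquad Xe_i=\rho(\ell_{i\bar j}e_j-2\alpha_i\nu),\qquad X\nu=\rho(s-2\bar\alpha_je_j+\tau\nu).$$
The Bianchi identity of $D$ gives $\Phi\wedge DX=0$. Since $\Phi$ has real rank at least four, $DX=0$.

So $X$ has constant eigenvalues $\lambda_1,\dots,\lambda_{n+2}$, and its eigenbundles are projectively flat. As $M$ is simply connected, $\mathcal T$ is an orthogonal sum of parallel line bundles $L_m$ with $X=\lambda_m$ on $L_m$. If $\omega$ is the K\"ahler form, then
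$$\zeta_m:=c_1(L_m)=\frac1{2\pi}[\omega+\lambda_m\Phi].$$
The components $s_m$ of $s$ are holomorphic sections of $L_m$, and
\begin{equation}\label{moment}
\sum|s_m|^2=1,\qquad\sum\lambda_m|s_m|^2=0,\qquad\sum\lambda_m^2|s_m|^2=\rho^2>0.
\end{equation}

\smallskip
\emph{Step 3: $X$ has two eigenvalues.}
The map $\mu=(|s_m|^2)_m$ takes values in the polytope
$$\Delta=\Big\{x\in\R^{n+2}:x_m\ge0,\ \sum x_m=1,\ \sum\lambda_mx_m=0\Big\}.$$
Let $c\in\R^{n+2}$ act diagonally on $\mathcal T$, and put $\mu_c=c\cdot\mu=\la cs,s\ra$. Then $\p_k\mu_c=\la e_k,cs\ra$ and $\n_i\n_k\mu_c=0$. So $\mu_c$ is the Hamiltonian of a Killing field, and its level sets are connected \cite[\S2]{At}.

Choose $c$ so that no three of the points $(\lambda_m,c_m)$ lie on a nonvertical line. At a maximum point of $\mu_c$, the vector $cs$ is a combination of $s$ and $Xs$. By \eqref{moment}, exactly two components $s_i,s_j$ are nonzero there, with $\lambda_i>0>\lambda_j$. At any point with this property $L_i\oplus L_j=\C s\oplus\C\nu$. Since $D_ks=e_k$, the other $n$ sections vanish transversally there. So $\mu(M)$ contains a neighborhood in $\Delta$ of the corresponding vertex, and this vertex maximizes $c$ on $\Delta$.

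Each vertex of $\Delta$ is the unique maximizer for an open set of $c$. Hence every vertex lies in $\mu(M)$ and has connected preimage. No $\lambda_m$ is zero, since the corresponding vertex would violate $\rho>0$. For each pair with $\lambda_i>0>\lambda_j$, the sections $s_m$ with $m\ne i,j$ therefore have exactly one common zero, and it is transverse. Thus
$$\int_M\prod_{m\ne i,j}\zeta_m=1.$$
If instead $i\ne i'$ and $\lambda_i,\lambda_{i'}$ have the same sign, then the $s_m$ with $m\ne i,i'$ have no common zero by \eqref{moment}. So $\prod_{m\ne i,i'}\zeta_m=0$. Take $\lambda_j$ of the opposite sign, multiply the identity
$$(\lambda_i-\lambda_j)\zeta_{i'}-(\lambda_{i'}-\lambda_j)\zeta_i=(\lambda_i-\lambda_{i'})\zeta_j$$
by $\prod_{m\ne i,i',j}\zeta_m$, and integrate. The result is $\lambda_i=\lambda_{i'}$.

So $X$ has exactly two eigenvalues $\lambda_+>0>\lambda_-$, and \eqref{moment} gives $\rho^2=-\lambda_+\lambda_-$. Therefore $\alpha=0$, and $\ell$ is parallel with eigenvalues $\lambda_\pm/\rho$. By the de Rham theorem and \eqref{square}, $M$ is a product of two complex space forms with holomorphic sectional curvatures $2(1+\lambda_\pm^2/\rho^2)$. The reciprocals of these numbers add up to $\frac12$, so the product has the form \eqref{product}.
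\end{proof}

\begin{thm}\label{rigid-t}
Let $b$ be as in Theorem \ref{hess-t}. If $b=0$, then $M$ is holomorphically isometric to $(\CP^n,g_{FS})$. If $b=1$, then $M$ is holomorphically isometric to a product \eqref{product}.
\end{thm}

\begin{proof}
By Theorem \ref{hess-t}(i), $\cZ_b$ is nonempty. If $b=0$, Lemma \ref{deform-l} gives $HSC\equiv2$, and $M$ is simply connected. If $b=1$, apply Lemma \ref{square-l} and Proposition \ref{product-p}.
\end{proof}

\begin{cor}\label{PQ-c}
Let $M^n$ be a compact K\"ahler manifold with $HSC\ge2$. It contains compact complex submanifolds $P,Q$ with $d(P,Q)=d_0$ and $\dim P+\dim Q\ge n-2$ if and only if it is holomorphically isometric to $(\CP^n,g_{FS})$ or to a product \eqref{product}.
\end{cor}

\begin{proof}
Given $P$ and $Q$, Theorem \ref{hess-t}(iv) gives $b\le1$, and Theorem \ref{rigid-t} applies. Conversely, in $\CP^n$ take a linear subspace and its orthogonal complement. In \eqref{product} take the products of such pairs in the two factors.
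\end{proof}

When $\dim P+\dim Q=n-1$ we get $b=0$, which recovers the rigidity theorems of \cite[Corollary 3.2]{TY} and \cite{Zhu}. When $n=2$, both $P$ and $Q$ may be points.

\begin{cor}\label{surface-c}
A compact K\"ahler surface with $HSC\ge2$ has diameter $d_0$ if and only if it is $(\CP^2,g_{FS})$ or a product of two round spheres whose curvatures satisfy $K_1^{-1}+K_2^{-1}=\frac12$.
\end{cor}

\begin{cor}\label{CPn-c}
Let $M^n$ be a compact K\"ahler manifold with $HSC\ge2$ and diameter $d_0$.
\begin{enumerate}
\item[(i)] If $M$ is biholomorphic to $\CP^n$, then it is holomorphically isometric to $(\CP^n,g_{FS})$.
\item[(ii)] If $M$ has nonnegative bisectional curvature, then it is a Hermitian symmetric space.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The number $c_1(M)\cdot C=n+1+b$ is divisible by $n+1$, and $b\le n-1$. So $b=0$. The statement also holds for $n=1$, where $M=C$.

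(ii) Since $M$ is simply connected, Mok's theorem \cite{Mok} shows that it is a K\"ahler product of factors $M_i$, each of which is Hermitian symmetric or biholomorphic to a projective space. Let $k_i$ be the minimum of the holomorphic sectional curvature of $M_i$. The minimum for $M$ is $(\sum k_i^{-1})^{-1}$. By Tsukamoto's bound,
$$d_0^2=\sum(\operatorname{diam}M_i)^2\le\pi^2\sum k_i^{-1}\le d_0^2.$$
So each factor attains that bound. After scaling, (i) applies to the projective factors.
\end{proof}

\section{Examples}

K\"ahler reduction does not decrease holomorphic sectional curvature. This goes back to Kobayashi \cite{Ko}; see \cite{Lee} for a recent application. We recall the reason. Let $X$ be a horizontal vector on a level set of the moment map. The Hessian of the moment map is $J$-invariant, so the second fundamental form of the level set satisfies $II(JX,JX)=II(X,X)$ and $II(X,JX)=0$. Hence the Gauss equation and O'Neill's formula both add nonnegative terms to the curvature of the plane spanned by $X$ and $JX$.

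\begin{prop}\label{example}
Let $n\ge3$, and let $M^n$ be the bundle $\mathbb P(\cO\oplus\cO(1,-1))$ over $\CP^1\times\CP^{n-2}$. Then $M$ has a K\"ahler metric with $HSC\ge2$ in which a point $P$ and a submanifold $Q\cong\CP^{n-3}$ satisfy $d(P,Q)=d_0$. The complex manifold $M$ is not homogeneous.
\end{prop}

\begin{proof}
Use coordinates $(x,y,u,v)\in\C^2\times\C^{n-1}\times\C\times\C$. Let the torus $T^3$ act by
$$(x,y,u,v)\mapsto(\tau_1x,\ \tau_2y,\ \tau_3u,\ \tau_1\tau_2^{-1}\tau_3v).$$
Consider the level set $Y$ of the moment map given by
$$|x|^2+|v|^2=\tfrac12,\qquad|y|^2-|v|^2=\tfrac14,\qquad|u|^2+|v|^2=\tfrac14.$$
On $Y$ we have $x\ne0$, $y\ne0$ and $(u,v)\ne0$. So the action is free, and
$$Y/T^3=\{x\ne0,\ y\ne0,\ (u,v)\ne0\}/(\C^*)^3=M.$$
Adding the three equations shows that $Y$ lies in the unit sphere, and the diagonal circle acts by scalars. Thus $M$ is a K\"ahler quotient of $(\CP^{n+2},g_{FS})$ by a $2$-torus, and its metric has $HSC\ge2$. Let
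$$P=\{x_1=y_2=\dots=y_{n-1}=u=0\},\qquad Q=\{x_2=y_1=v=0\}.$$
Then $P$ is a point and $Q\cong\CP^{n-3}$. Their preimages in $\CP^{n+2}$ lie in orthogonal linear subspaces. A path from $P$ to $Q$ has a horizontal lift of the same length, so $d(P,Q)\ge d_0$. Equality holds by Tsukamoto's bound.

The divisor $\{v=0\}\cong\CP^1\times\CP^{n-2}$ has normal bundle $\cO(1,-1)$, which is not globally generated. So $TM$ is not globally generated, and $M$ is not homogeneous.
\end{proof}

By Theorems \ref{hess-t}(iv) and \ref{rigid-t}, these examples have $b=2$. Hence both the range $b\le1$ in Theorem \ref{rigid-t} and the bound $n-2$ in Corollary \ref{PQ-c} are optimal.

\end{document}
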